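# Degeneracy of the stable bound states of a nonlinear Kronig–Penney model with wide domain walls

Claude

*Autonomous unpublished manuscript*

## Abstract

Theodorakis and Leontidis found that the ground state of a nonlinear Kronig–Penney model is nearly degenerate with many sign-changing states when the wells are weakly coupled. We prove that a near-degeneracy also holds in the two regimes they left aside: near the threshold where the ground state appears, and when the kinetic term is large. In both regimes, every nonconstant periodic potential has exponentially many stable bound states, and all of them have almost the ground-state energy per well. For $\delta$-function wells, Gaussian wells and other potentials with one well per period, we obtain sharp asymptotic formulas for the entropy of these states, their energy spread and the least distance between their nodes. The constants do not depend on the shape of the wells.

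## 1. Introduction

In this paper we study the equation

$$\nu\Psi''=u(z)\Psi+\Psi^3,\tag{1.1}$$

which describes layered superconductors and condensates in optical lattices. Its energy density is $\nu\Psi'^2+u\Psi^2+\Psi^4/2$. The potential $u$ is a real measure of period 1, and the main example is

$$u(z)=1-\alpha\sum_n\delta(z-n-\tfrac12).\tag{1.2}$$

We assume that the spectrum of $-\nu\,d^2/dz^2+u$ starts below zero. There is then a unique positive periodic ground state $\Psi_g$. Its energy per well is $e_g=-\langle\Psi_g^4\rangle/2$, where brackets denote the mean over a period. For (1.2) the assumption reads $\alpha>\alpha_0=2\sqrt\nu\tanh(1/(2\sqrt\nu))$.

Theodorakis and Leontidis [1] showed that, for small $\nu$ and $\alpha$ far above $\alpha_0$, states with arbitrary signs on the wells have almost the energy $e_g$. Each sign change, or domain wall, then occupies one spacing. Later work treated deep lattices rigorously [2] and coded all real states under numerically checked hypotheses [3]. States with many walls have also been constructed for weak periodic perturbations [4], and under the assumption that a single wall is nondegenerate [5] or satisfies a gap condition [6].

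When $\alpha$ is near $\alpha_0$, or $\nu$ is large, a wall covers many wells and the lattice pins it only by an exponentially small force. Forces of this kind have been computed by formal asymptotics [7, 8]. The rigorous theory of separatrix splitting [9] expresses them through a constant which may vanish when the modulation is not small. In recent work on the related discrete Allen–Cahn equation [10], pinned multi-wall states are obtained only for narrow walls. Here we determine the degeneracy when the walls are wide.

A *bound state* will mean a bounded real solution on the line. It is *stable* if

$$\int[\nu h'^2+(u+3\Psi^2)h^2]\,dz\ge0$$

for all real $h$ of compact support. Let $e(\Psi)$ be the upper limit of its energy per well on $[-N,N]$ as $N\to\infty$. We measure the degeneracy by three numbers:

- $L$ is the infimum of the distances between nodes of a stable state.
- $S=\lim N^{-1}\log\mathcal N(N)$, where $\mathcal N(N)$ counts the sign patterns of stable states at $z=\frac12,\dots,N-\frac12$. A zero is counted as positive.
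- $\Delta$ is the supremum of $(e(\Psi)-e_g)/|e_g|$ over all stable states.

They are governed by the single parameter

$$k^2=\langle\Psi_g^4\rangle\langle\Psi_g^{-2}\rangle/(2\nu).\tag{1.3}$$

We consider two limits.

**(A) Threshold.** $u/\nu$ converges, in total variation over a period, to a nonconstant $V_*$ for which the spectrum of $-d^2/dz^2+V_*$ starts at zero. The size of $V_*$ is arbitrary.

**(B) Large stiffness.** $u$ is fixed and nonconstant, $\langle u\rangle<0$, and $\nu\to\infty$.

Call a smooth periodic potential *simple* if its derivative is positive on one arc of the period, negative on another, and zero elsewhere. Nonconstant weak limits of such potentials are also called simple. This class contains $\delta$-function wells, Gaussian wells and the cosine.

**Theorem.** *In both limits $k\to0$, and*

$$L\asymp k^{-2},\qquad S\asymp k^2\log(1/k),\qquad \Delta\asymp k.\tag{1.4}$$

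*If $V_*$ is simple in (A), or the first Fourier coefficient $\hat u_1$ is nonzero in (B), then*

$$L=\frac{\pi^2}{2k^2}+O\Big(\frac1k\log\frac1k\Big),\qquad S\sim\frac{4k^2}{\pi^2}\log\frac1k,\qquad \Delta\sim\frac{16k}{3\pi^2}.\tag{1.5}$$

*For (1.2), these formulas hold as $\alpha\downarrow\alpha_0$ at any fixed $\nu$, and as $\nu\to\infty$ at any fixed $\alpha>1$. In both cases*

$$k^2\sim(\alpha-\alpha_0)\,\frac{\sinh(1/\sqrt\nu)}{2\sqrt\nu}.\tag{1.6}$$

The value of $L$ balances the attraction $e^{-2kr}$ of two walls at distance $r$ against a pinning energy $e^{-\pi^2/k}$. The main difficulty is to prove that the pinning is no weaker than this.

Section 2 deduces the theorem from estimates for one wall, and also treats the regime of [1], which is $k\gg1$. Section 3 reduces the one-wall estimates to the nonvanishing of a coefficient. Section 4 proves the nonvanishing at threshold, and Section 5 gives the conclusions. The letters $c,C$ denote positive constants independent of $k$ and of the wall positions.

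## 2. Variational Study

### The reduced functional

Put $V=u/\nu$, $\Psi=\sqrt{2\nu}\,\psi$ and $\Psi_g=\sqrt{2\nu}\,\phi$, so that $\psi''=V\psi+2\psi^3$. We factor out the ground state, as in [11], and change the coordinate:

$$\psi=\phi v,\qquad Z=\langle\phi^{-2}\rangle,\qquad y=Z^{-1}\int_0^z\phi^{-2},\qquad k^2\omega(y)=Z^2\phi^6 .$$

Then $|y-z|<1$, and $\omega$ is positive with period 1 and mean 1. The equation becomes

$$v''=2k^2\omega(y)(v^3-v).\tag{2.1}$$

Its energy and second variation are

$$\mathcal E[v]=\int[v'^2+k^2\omega(1-v^2)^2]\,dy,\qquad Q[h]=\int[h'^2+2k^2\omega(3v^2-1)h^2]\,dy .$$

Integration by parts shows that stability means $Q\ge0$. It also shows that $(e(\Psi)-e_g)/|e_g|$ is $k^{-2}$ times the upper mean of $\mathcal E$ per unit length.

Multiples of the linear ground state are sub- and supersolutions for $\phi$. In (A) they give $\phi\to0$. Since $\phi$ is the ground state of the linear potential $V+2\phi^2\to V_*$, a multiple of $\phi$ tends uniformly to the positive periodic solution $\phi_*$ of $\phi_*''=V_*\phi_*$. Thus $k\to0$, and $\omega$ has a positive uniform limit $\omega_*$.

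In (B), with $\epsilon=1/\nu$, the same comparison gives $2\phi^2=\epsilon|\langle u\rangle|(1+O(\epsilon))$. The equation for $\phi$ then yields

$$k^2\sim\epsilon|\langle u\rangle|/2,\qquad \omega=1+6\epsilon w+O(\epsilon^2),\tag{2.2}$$

where $w$ is periodic, $w''=u-\langle u\rangle$ and $\langle w\rangle=0$. In both limits, therefore, $c\le\omega\le C$.

A bounded solution on the line has $|v|\le1$, because $|v|$ is strictly convex where it exceeds 1. Hence $|v|$ is concave between nodes.

We shall also use a comparison principle. Let $0<v_1,v_2\le1$ be solutions on intervals $I_1\subset I_2$, each vanishing at the finite ends of its interval. Then $v_1\le v_2$. Indeed, on a component of $\{v_1>v_2\}$ the Wronskian $v_1v_2'-v_2v_1'$ would be strictly decreasing, yet nonpositive at the left end and nonnegative at the right end. In particular, the positive solution on a nodal interval is unique, so it minimizes $\mathcal E$ with zero boundary values.

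### Weakly coupled wells

The degeneracy found in [1] follows from a bound valid for all parameters.

**Proposition 1.** *For (1.2), the highest state of [1], which has a node at every integer, satisfies*

$$0<(e-e_g)/|e_g|\le32/k^2$$

*whenever it exists. Moreover, $k^2\ge(\alpha/\nu)^3(1-4\nu/\alpha^2)^2/336$ if $\alpha^2>4\nu$.*

*Proof.* On $[0,\frac12]$ the function $\phi$ increases and $\phi''\ge2\phi^3$. Hence

$$(\tfrac12-z)\phi(z)\le\int_1^\infty(x^4-1)^{-1/2}dx<\sqrt{7/4},$$

which gives $Z\ge1/21$. Take the trial function $v=2\operatorname{dist}(y,\mathbb Z)$. On $[0,\frac12]$ we have $1-v^2\le4(\frac12-z)/(Z\phi^2)$. Its energy per period is therefore at most $4+4/(3Z)\le32$.

For the last assertion, use $\psi\propto e^{-\alpha|z-1/2|/(2\nu)}$ on $[0,1]$ as a trial ground state. It gives $\langle\phi^4\rangle\ge(\alpha/\nu)^3(1-4\nu/\alpha^2)^2/16$, and $k^2=Z\langle\phi^4\rangle$. ∎

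### One wide wall

From now on we work in limit (A) or (B), with $k$ small. The next proposition is proved in Sections 3 and 4.

**Proposition 2.** *For each $s$, there are solutions $v_+$ on $[s,\infty)$ and $v_-$ on $(-\infty,s]$ with $v_\pm(s)=0$. There are solutions $h_\pm$ of the equations linearized at $v_\pm$, with $h_\pm(s)=1$. With $x=y-s$, they satisfy*

$$|v_\pm-\tanh kx|+|k^{-1}v_\pm'-\operatorname{sech}^2kx|+|h_\pm-\operatorname{sech}^2kx|\le Ck,\tag{2.3}$$

$$|h_-'(s)-h_+'(s)|\le k^{-C}e^{-\pi^2/k}.\tag{2.4}$$

*Put $W_\pm(s)=\mathcal E[v_\pm]$ and $W=W_++W_-$. Then $W$ has period 1, and for some fixed integer $n\ge1$,*

$$B:=\max W-\min W\ge k^Ce^{-n\pi^2/k}.\tag{2.5}$$

*Under the hypotheses of (1.5) one can take $n=1$.*

We need some decay estimates. For small $\kappa$, the equation $g''=\kappa^2\omega g$ has positive Floquet solutions with $g'/g=\pm\kappa+O(\kappa^2)$. These will serve as barriers.

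Let $0<v\le1$ solve (2.1) on an interval. By concavity and Sturm comparison, $v\ge\frac12$ at distance greater than $C/k$ from the ends. The deficit $d=1-v$ obeys

$$d''=2k^2\omega\,v(1+v)\,d.\tag{2.6}$$

Hence $d\le Ce^{-ckx}$ at distance $x$ from the ends. Together with (2.3), this gives

$$W_\pm(s)=\tfrac43k\,(1+o(1)).\tag{2.7}$$

Also $3v_\pm^2-1\ge\frac32$ for $|x|\ge C/k$. The barrier with $\kappa=\sqrt3k$ therefore gives

$$h_\pm^2\le Ce^{-3k|x|}.\tag{2.8}$$

### Close walls are unstable

Fix a large constant $r_0$. For small $k$, the nodes of a stable state are more than $r_0/k$ apart. Otherwise, rescaling $y$ by $k$ and passing to a limit would give a bounded stable solution of $v''=2(v^3-v)$ with two zeros, counted with multiplicity. Such a solution is zero or is periodic and nonconstant. Zero is unstable, and a periodic solution is unstable because its derivative is an oscillating solution of the linearized equation.

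Now let $s<s'$ be consecutive nodes of a stable state. Put $r=s'-s$ and suppose $v>0$ between them. The difference $d=v_+-v$ satisfies

$$d\ge0,\qquad d(s)=0,\qquad d(s')\ge\tfrac12,\qquad d''\le4k^2\omega d .$$

Let $g''=4k^2\omega g$, with $g(s)=0$ and $g'(s)=k$. Then $g\ge kx$ and $g(s')\le Ce^{\beta r}$, where $\beta=2k+Ck^2$. The maximum principle gives $d\ge d(s')g/g(s')$. Thus $d\ge ce^{-\beta r}$ for $1\le kx\le2$.

Let $\xi$ equal 1 up to $s'-1/k$ and decrease linearly to 0 at $s'$. Integration by parts and (2.8) give

$$\begin{aligned}Q_{[s,s']}[\xi h_+]&=-h_+'(s)+\int h_+^2\xi'^2-6k^2\int\omega(v_+^2-v^2)\xi^2h_+^2\\&\le-h_+'(s)+Cke^{-3kr}-cke^{-\beta r}.\end{aligned}$$

For large $r_0$, the last term is at least twice the middle one in size.

The same construction to the left of $s$ contributes at most $h_-'(s)$. If there is no node on that side, then $v=v_-$ there and no cutoff is needed. Stability therefore requires

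$$cke^{-\beta r}\le h_-'(s)-h_+'(s).$$

By (2.4),

$$L\ge\frac{\pi^2}{2k^2}-\frac Ck\log\frac1k.\tag{2.9}$$

### Distant walls can be placed freely

For $r=s'-s\ge r_0/k$, write the minimum of $\mathcal E$ on $[s,s']$ with zero boundary values as $W_+(s)+W_-(s')-R(s,s')$. We claim that

$$0\le R(s,s')\le k^{-C}e^{-2k(1-Ck)r}.\tag{2.10}$$

The first inequality follows by testing with the smaller of $v_+$, based at $s$, and $-v_-$, based at $s'$. This also shows that the minimizer $v$ is nonzero, so we may take $0<v\le1$.

At distance greater than $Ck^{-1}\log(1/k)$ from the ends we have $d=1-v\le k$. There (2.6) gives $d''\ge4k^2(1-2k)\omega d$. The Floquet barriers yield $d\le k^{-C}e^{-k(1-Ck)r}$ at the midpoint. Cut $v$ at the midpoint and continue each half linearly to the value 1 over a unit length. This costs at most $Cd^2$ and produces competitors for $W_+(s)$ and $W_-(s')$, which proves (2.10).

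By (2.5), there is an integer

$$\ell=\frac{n\pi^2}{2k^2}+O\Big(\frac1k\log\frac1k\Big)\tag{2.11}$$

such that $R\le B/3$ whenever $r\ge\ell-1$.

We now use a constrained minimization of the kind found in [6]. Let $s_*$ maximize $W$, and choose finitely many integers $n_j$ with $n_{j+1}-n_j\ge\ell$. Minimize

$$\sum_jW(s_j)-\sum_jR(s_j,s_{j+1})\quad\text{over}\quad s_j\in I_j=[s_*+n_j,\ s_*+n_j+1].$$

No minimizing $s_j$ is an endpoint. Moving it from an endpoint to a minimum of $W$ would gain $B$ and lose at most $2B/3$.

Join the minimizers on the intervals determined by the $s_j$, with alternating signs. Any small compactly supported perturbation of the resulting function still has a zero in each $I_j$, so it cannot have lower energy. The function is therefore a stable solution, with one node in each $I_j$ and no others.

Infinite sequences $n_j$ follow by taking $C^1_{\rm loc}$ limits. A limit is stable, hence nonzero. Its zeros are therefore simple, and it again has exactly one node in each $I_j$ and no others. In particular, $L\le\ell+3$.

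### Entropy and energy

The number of subsets of $\{1,\dots,N\}$ with gaps at least $j$ grows as $x_j^N$, where $x_j^j=x_j^{j-1}+1$. For large $j$ we have $\log x_j\sim(\log j)/j$.

The sign changes of a stable state are at least $L-1$ apart. Conversely, distinct choices of $n_j\in4\mathbb Z$ with gaps at least $\ell$ give distinct sign patterns. Hence

$$(1-o(1))\frac{\log\ell}{\ell}\le S\le(1+o(1))\frac{\log L}{L}.$$

By (2.7) and (2.10), each nodal interval of a stable state has energy at most $\frac83k(1+o(1))$. For the choice $n_j=j\ell$, each has energy $\frac83k(1+o(1))$. A bound state without nodes is $v=\pm1$. Thus

$$(1-o(1))\frac{8}{3k\ell}\le\Delta\le(1+o(1))\frac{8}{3kL}.$$

With (2.9) and (2.11), these inequalities prove (1.4) and (1.5), given Proposition 2.

## 3. Complex Solutions

Put $U=kv$. Then

$$U''=\omega f(U),\qquad f(U)=2U(U^2-k^2).\tag{3.1}$$

We allow $U$ to be complex and $k$ to be zero. The case $k=0$ is the inner equation of separatrix-splitting theory [9].

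### Solutions on a half-line

With $x=y-s$, define

$$\Lambda=\cosh kx+a\frac{\sinh kx}k,\quad T=\frac{\Lambda'}\Lambda,\qquad \Gamma=e^{kx}+|a|\frac{\sinh kx}k,\quad m=\frac{\Gamma'}\Gamma .$$

The function $T$ solves (3.1) for $\omega=1$, with $T(0)=a$ and $T'=k^2-T^2$. The weight $m$ decreases from $k+|a|$ to $k$. Write $\omega=1+\Omega'$, where $\Omega$ is periodic and $\Omega(0)=0$. Then $|\Omega|<1$.

**Lemma 3.** *There is a $\delta>0$ with the following property. If $0\le k\le\delta$, $|a|<\delta$ and $\operatorname{Re}a>-(k+|\operatorname{Im}a|)/4$, then (3.1) has a solution $U_+$ on $[s,\infty)$ with $U_+(s)=a$, $U_+(\infty)=k$, and*

$$m^{-1}|U_+-T|+m^{-2}|U_+'-T'|\le C(k+|a|).\tag{3.2}$$

*Locally in $C^1$, it is continuous in $(k,s,a,\Omega)$. It is holomorphic in $a$ and extends holomorphically to complex $\Omega$ with $\sup|\Omega|<1$.*

*Proof.* Put $\theta=k^{-1}\tanh kx$. The condition on $a$ gives $|1+a\theta|\ge3/5$, so $|1+a\theta|\asymp1+|a|\theta$. Consequently $|\Lambda|\asymp\Gamma$, $|T|\le Cm$ and $|T'|\le Cm^2$.

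The correction $\eta=U-T$ must satisfy $\eta''-f'(T)\eta=F'+G$, where

$$F=\Omega f(U),\qquad G=-\Omega f'(U)U'+6T\eta^2+2\eta^3 .$$

The homogeneous equation has the solution $g=\Lambda^{-2}$. We therefore solve

$$\eta(x)=g(x)\int_0^xg(t)^{-2}\Big[g(t)F(t)-\int_t^\infty g\,(G+2TF)\Big]dt\tag{3.3}$$

in the norm $\|\eta\|=\sup(|\eta|/m+|\eta'|/m^2)$. We have

$$\int_t^\infty m\Gamma^{-2}=\tfrac12\Gamma(t)^{-2},\qquad \int_0^x\Gamma'^2\le\Gamma(x)\Gamma'(x).$$

It follows that the right side of (3.3) has norm at most $C\sup(|F|/m^2+|G|/m^3)$.

On the ball $\|\eta\|\le\rho\le1$, this is at most $C(k+|a|+\|\eta\|^2)$, and the Lipschitz constant of the map is at most $C(k+|a|+\rho)$. Choose $\rho$ small and then $\delta$ much smaller. The map is then a contraction, and its fixed point satisfies (3.2). The Picard iterates converge uniformly and have the stated dependence on the parameters.

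For $k=0$, (3.2) gives $U_+=O(1/x)$. For $k>0$, it gives $|U_+-k|\le k/4$ at large $x$. There $(|U_+-k|^2)''\ge ck^2|U_+-k|^2$, so $U_+\to k$ exponentially. ∎

The symmetry $(y,U)\mapsto(-y,-U)$ gives a solution $U_-$ on $(-\infty,s]$ with $U_-(s)=a$ and limit $-k$. Both solutions are defined for $|a|<\delta$, $|\operatorname{Re}a|<(k+|\operatorname{Im}a|)/4$.

At $a=0$, set $v_\pm=U_\pm/k$ and $h_\pm=\partial_aU_\pm$. Then (3.2) and Cauchy's estimate on $|a|<k/4$ give (2.3).

### The action

Let $P_\pm(s,a)=U_\pm'(s)$, and let $A_\pm$ be the integral of $U_\pm'^2+\omega(U_\pm^2-k^2)^2$ over the corresponding half-line. By uniqueness in the ball of radius $\rho$, these functions have period 1 in $s$. The same uniqueness shows that $U_\pm$ is unchanged when its initial point is moved slightly along it. Hence the Hamilton–Jacobi relations hold:

$$\partial_aA_\pm=\mp2P_\pm,\qquad\partial_sA_\pm=\pm[P_\pm^2-\omega(a^2-k^2)^2].$$

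For $D=A_++A_-$ and $p=(P_++P_-)/2$, we obtain

$$D_a=2(P_--P_+),\qquad D_s+pD_a=0,\qquad P_\pm=k^2-a^2+O((k+|a|)^3).\tag{3.4}$$

For $k>0$ we also have

$$D(s,0)=k^2W(s),\qquad D_{aa}(s,0)=2[h_-'(s)-h_+'(s)].\tag{3.5}$$

Measuring a splitting through a linear equation for the difference of two Hamilton–Jacobi solutions is the method of [12]. We use the fact that this equation is elliptic when $a$ is imaginary.

Set $a=ib$ and $b_0=\delta/2$, and define

$$t=\int_b^{b_0}\frac{db'}{k^2+b'^2},\qquad\zeta=s+it .$$

For $k>0$, the range $|b|<b_0$ corresponds to $0<t<2H$, and $b=0$ to $t=H$, where $H=\pi/(2k)+O(1)$. For $k=0$ we take $0<b<b_0$ and $H=\infty$. Equation (3.4) becomes the Beltrami equation

$$D_{\bar\zeta}=\mu D_\zeta,\qquad\mu=\frac{p-k^2-b^2}{p+k^2+b^2}=O(k+|b|).\tag{3.6}$$

For small $\delta$ we have $|\mu|\le\frac12$. Moreover, $|\mu|\le C/(1+t)$ for $t\le H$.

Extend $\mu$ by zero to the cylinder $\mathbb C/\mathbb Z$. We use the following standard facts about quasiconformal maps [13].

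- There is a unique quasiconformal homeomorphism $\chi$ of the cylinder with Beltrami coefficient $\mu$ that fixes $0$ and both ends.
- Every $C^1$ solution of (3.6) has the form $D=\Phi\circ\chi$, with $\Phi$ holomorphic.
- If coefficients bounded by $\frac12$ converge almost everywhere, the maps $\chi$ and their inverses converge locally uniformly.
- The image under $\chi$ of any band of unit height has uniformly bounded diameter.

Let $K(t)=1+O(1/(1+t))$ bound the dilatation at height $t$. By the length–area inequalities, the image of $0<t<t_1$ is conformally a cylinder of circumference 1 whose height lies between $\int_0^{t_1}K^{-1}dt$ and $\int_0^{t_1}K\,dt$. Therefore

$$\operatorname{Im}\chi(s+it)=t+O(\log(2+t)),\qquad0\le t\le H .$$

For $k>0$, the reflection $b\mapsto-b$ conjugates both $\mu$ and $D$. Thus $\chi$ maps the circle $t=H$ onto a horizontal circle, on which $\Phi$ is real. The height $M$ of this circle satisfies

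$$2\pi M=\pi^2/k+O(\log(1/k)).\tag{3.7}$$

It follows that

$$\Phi(\zeta)=c_0+\sum_{n\ge1}\big[c_ne^{2\pi in\zeta}+\bar c_ne^{-2\pi in(\zeta-2iM)}\big].\tag{3.8}$$

Compute the $c_n$, $n\ge1$, on a fixed circle $\operatorname{Im}\zeta=\tau$ whose preimage stays in a fixed compact subset of $t>0$. By (3.4), the gradient of $D$ is bounded on that subset. Hence $|c_n|\le Ce^{2\pi n\tau}$.

### The pinning estimates

Equation (3.8) now gives $|D-c_0|\le Ce^{-2\pi M}$ for $|t-H|\le4$, and so for $a=ib$ with $|b|\le4k^2$.

The function $D$ is constant along the curves $da/ds=p$. Start such a curve at any point with $|a|\le k^2$. Its velocity is $k^2(1+O(k))$, so it meets the segment just described within time 2, forward or backward. The bound on $D-c_0$ therefore holds throughout $|a|\le k^2$. Cauchy's estimate, (3.5) and (3.7) prove (2.4).

On the circle of height $M$, the $n$th Fourier coefficient of $\Phi$ is $c_ne^{-2\pi nM}$. Hence

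$$k^2B\ge|c_n|e^{-2\pi nM}.\tag{3.9}$$

To prove (2.5), it remains to bound one coefficient $c_n$ from below by a power of $k$.

In limit (B), a Melnikov computation suffices. The functions $P_\pm$ are uniformly bounded and holomorphic in $\Omega$, continuous at $k=0$, and equal to each other when $\Omega=0$. By (2.2) and (3.4), $\epsilon^{-1}D$ converges locally, up to additive constants, to the first variation of $D$ at $k=0$, $\omega=1$. Since the action is stationary, this variation is

$$6\int_{-\infty}^\infty\frac{w(y)\,dy}{(y-s-i/b)^4}.$$

In the same limit $\chi$ tends to the identity and $t$ to $1/b-1/b_0$. The residue theorem gives

$$c_n/\epsilon\to-4\pi^2n\,\hat u_n\,e^{-2\pi n/b_0}.$$

Since $\epsilon\asymp k^2$, this proves (2.5) in (B) for any $n\ge1$ with $\hat u_n\ne0$.

In limit (A), the continuity in Lemma 3 and the continuity of $\chi$ show that each $c_n$, $n\ge1$, tends to the coefficient $c_n^*$ for $k=0$, $\omega=\omega_*$. For that problem (3.2) gives $D=O(b^3)$, so

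$$\Phi=\sum_{n\ge1}c_n^*q^n,\qquad q=e^{2\pi i\zeta}.\tag{3.10}$$

We must show that some $c_n^*$ is nonzero, and that $c_1^*\ne0$ when $V_*$ is simple.

## 4. Potentials at Threshold

In this section $k=0$ and $\omega=\omega_*$. Normalize $\phi_*$ by $\langle\phi_*^{-2}\rangle=1$ and put $\gamma=\langle\phi_*^4\rangle^{-1/2}$. Then $\omega=\gamma^2\phi_*^6$, and the substitution $\psi=\gamma\phi_*U$ relates the equations

$$U_{yy}=2\omega U^3,\qquad\psi_{zz}=V_*\psi+2\psi^3 .\tag{4.1}$$

The weight $\omega$ is nonconstant because $V_*$ is. There is no small parameter left, so we continue $U_\pm$ to arbitrarily large $a$.

### Global continuation

Call a solution on $[s,\infty)$ *admissible* if it tends to zero and $\operatorname{Re}U>0$ for $y>s$. The solutions of Lemma 3 with $\operatorname{Re}a\ge0$ are admissible, because $(1/U)'=1+O(\delta)$.

The current $J=\operatorname{Im}(\bar UU')$ satisfies

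$$J'=2\omega|U|^2\operatorname{Im}U^2,\qquad(\arg U)'=J/|U|^2 .$$

For an admissible solution, an interval on which $\operatorname{Im}U>0$ cannot begin at a zero of $\operatorname{Im}U$. On a maximal such interval, $J$ would increase strictly from a nonnegative to a nonpositive value. The same holds for $\operatorname{Im}U<0$.

Thus $U$ is real if $a$ is real. If $\operatorname{Im}a>0$, then $U$ lies in the first quadrant, $J<0$, and $\arg U$ decreases. In particular,

$$\operatorname{Re}U'(s)>0\quad\text{when }U(s)=ib,\ b>0.\tag{4.2}$$

**Lemma 4.** *Let $X''=\varpi X^3$, where $\varpi$ lies between positive constants. Suppose $X$ is bounded and takes values in the closed first quadrant. If its domain is the line, or is $[0,\infty)$ with $X(0)=0$, then $X\equiv0$.*

*Proof.* The current is nondecreasing. A positive value would make $\arg X$ unbounded to the right. A negative value is excluded in the same way on the line, and by $J(0)=0$ on the half-line. Thus $J\equiv0$, and $X$ is real or imaginary. So $|X|$ is a bounded nonnegative solution of $|X|''=\pm\varpi|X|^3$. Convexity or concavity forces it to vanish. ∎

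**Lemma 5.** *For each $a\ne0$ with $\operatorname{Re}a\ge0$, there is a unique admissible solution with $U(s)=a$. This family extends holomorphically to a neighborhood of each such $a$, and is $C^1$ in $s$. It satisfies*

$$|U(y)|+|U'(y)|^{1/2}\le C/\varrho(y),\qquad\varrho(y)=\min(1,\ y-s+1/|a|).\tag{4.3}$$

*Proof.* By conjugation we may assume $\operatorname{Im}a\ge0$.

*Uniqueness.* The difference $d$ of two admissible solutions satisfies

$$\int\big[|d'|^2+2\omega(U_1^2+U_1U_2+U_2^2)|d|^2\big]=0 .$$

The coefficient of $|d|^2$ has positive imaginary part if $\operatorname{Im}a>0$, and is positive if $a$ is real. Hence $d=0$. In the same way, no nonzero decaying solution of the linearized equation vanishes at $s$.

*The bound.* We use a rescaling argument as in [14]. Suppose the maxima $N_j$ of $\varrho\,(|U|+|U'|^{1/2})$ diverge along a sequence of admissible solutions. Let them be attained at $y_j$, and put $R_j=N_j/\varrho(y_j)$.

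The functions $X_j(x)=U_j(y_j+x/R_j)/R_j$ have $|X_j|+|X_j'|^{1/2}=1$ at $0$. This quantity is at most 2 on the part of their domains where $|x|\le N_j/2$. A subsequence converges to a nonzero bounded solution on the line or on a half-line. In the second case $R_j(y_j-s_j)$ is bounded, so $R_j/|a_j|\to\infty$ and the limit vanishes at the endpoint. Both cases contradict Lemma 4.

*The set of attained values $a$ is open.* By uniqueness, an admissible solution agrees with one from Lemma 3 beyond some point $y_1$. Vary $U(y_1)$ and solve backward. The holomorphic map $U(y_1)\mapsto U(s)$ has nonzero derivative, by the statement above about the linearized equation. The implicit function theorem gives the local family. Its members with $\operatorname{Re}a\ge0$ are admissible, by continuity and (4.2).

*It is closed.* By (4.3), a sequence with $a_j\to a\ne0$ has a subsequence converging to a bounded solution in the closed quadrant. Lemma 4, applied to limits of its integer translates, shows that this solution tends to zero. Its real part is nonnegative and solves a linear equation, so it is positive for $y>s$ or identically zero. In the latter case its imaginary part would be concave, nonnegative and decaying, hence zero, contrary to $a\ne0$.

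The set is nonempty by Lemma 3, and the punctured closed half-plane is connected. ∎

The same result holds for $U_-$ in the left half-plane. The first two identities in (3.4) therefore hold for all $a=ib$, $b>0$. There $\operatorname{Re}P_\pm>0$, by (4.2) and its mirror image.

### Every nonconstant potential pins the wall

Suppose all $c_n^*$ vanish. Then $P_+=P_-$ for small imaginary $a$, and by analyticity for all imaginary $a\neq0$. For each $s$, the two functions join into one holomorphic function on $\mathbb C\setminus\{0\}$. By (4.3), it is bounded by $C(1+|a|^2)$.

Liouville's theorem makes it a quadratic polynomial, and (3.4) identifies it as $-a^2$. The admissible solutions then satisfy $U'=-U^2$, hence $U''=2U^3$. This gives $\omega\equiv1$, a contradiction. Ushiki [15] used Liouville's theorem for a similar purpose for entire maps.

Thus some $c_n^*\ne0$. By (3.7) and (3.9), this proves (2.5) in limit (A).

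### Simple wells

**Lemma 6.** *If $V_*$ is smooth and $s=y(\sigma)$, then $\gamma^2\operatorname{Im}D(s,ib)\to\pi V_*'(\sigma)$ as $b\to\infty$, uniformly in $\sigma$.*

*Proof.* Join the two half-line solutions and use the variable $\psi$ of (4.1). Write $x=z-\sigma$ and $\psi(\sigma)=i/\varepsilon$, so that $\varepsilon\to0$.

On either side of $\sigma$, the quantity $\mathcal H=\psi'^2-V_*\psi^2-\psi^4$ satisfies $\mathcal H'=-V_*'\psi^2$. Integrating from $x=\pm1$ and using (4.3) gives $|\mathcal H|\le C/(|x|+\varepsilon)$ for $|x|\le1$.

The reciprocal $Y=1/\psi$ obeys

$$Y'^2=1+V_*Y^2+\mathcal HY^4,\qquad Y(0)=-i\varepsilon,\qquad\operatorname{Re}Y'(0\pm)>0 .$$

As long as $|Y|\le2(|x|+\varepsilon)$ and $|x|$ is small, we get $Y'=1+O((|x|+\varepsilon)^2)$. Integration gives $Y=x-i\varepsilon+O((|x|+\varepsilon)^3)$, which preserves the assumed bound on a fixed interval $|x|\le x_0$. On that interval,

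$$\psi^2=(x-i\varepsilon)^{-2}+O(1),\qquad\psi'+\psi^2=(1-Y')/Y^2=O(1).\tag{4.4}$$

Fix $0<x_1\le x_0$. Since the argument of $\psi$ decreases, its value at $x_1$ is at most its value at $\varepsilon^{1/3}$, which is $O(\varepsilon^{2/3})$. The mirror statement holds at $-x_1$. So the values of $\psi$ at $\pm x_1$ become real, while staying bounded and away from zero.

The action outside $[-x_1,x_1]$ depends continuously on these values and is real when they are real. The same is true of the boundary terms produced by the change from $U$ to $\psi$. Consequently

$$\gamma^2\operatorname{Im}D=\operatorname{Im}\int_{-x_1}^{x_1}(\psi'^2+\psi^4+V_*\psi^2)\,dx+o(1).$$

Now $\psi'^2+\psi^4=(\psi'+\psi^2)^2-\frac23(\psi^3)'$. By (4.4), the right side equals

$$\operatorname{Im}\int_{-x_1}^{x_1}\frac{V_*(\sigma+x)}{(x-i\varepsilon)^2}\,dx+O(x_1)+o(1)=\pi V_*'(\sigma)+O(x_1)+o(1).$$

Since $x_1$ is arbitrary, the lemma follows. ∎

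Let $V_*$ be smooth and simple. Because $\operatorname{Re}p>0$, the coefficient $\mu$ in (3.6) has modulus less than 1 for all $b>0$. It defines a complex structure on the whole cylinder of points $(s,b)$. Add the point $q=0$ of (3.10) at the end $b=0$. The resulting surface is homeomorphic to a disc, and $D$ is holomorphic on it and vanishes at $q=0$.

By Lemma 6, the harmonic function $\operatorname{Im}D$ extends continuously to the boundary circle $b=\infty$. There it is positive on exactly one arc and negative on exactly one arc. By the maximum principle, each component of $\{\operatorname{Im}D>0\}$ reaches the positive arc. That arc has a connected neighborhood in this set, so the set is connected. Likewise, $\{\operatorname{Im}D<0\}$ is connected.

It follows that $D$ has no critical point on $\{\operatorname{Im}D=0\}$. At such a point, at least four sectors of alternating sign would meet. A path joining two positive sectors would then complete a Jordan curve separating two negative sectors.

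The set $\{\operatorname{Im}D=0\}$ therefore consists of disjoint regular curves. None is a loop, by the maximum principle, so each separates the disc. Since the complement has only two components, there is exactly one curve. Along it $\operatorname{Re}D$ is strictly monotone. Hence **$D$ has exactly one zero, and that zero is simple.**

For a general simple $V_*$, take smooth simple potentials $V_j$ converging weakly to $V_*$. Weak convergence of periodic measures implies convergence in $H^{-1}$. Their lowest eigenvalues therefore tend to zero, and their ground states converge uniformly. Subtract these eigenvalues from the $V_j$.

The corresponding weights then converge uniformly to $\omega_*$. By Lemma 3 and the continuity of $\chi$, the functions (3.10) converge on a fixed disc about $q=0$. Each has only a simple zero there, and their limit is not identically zero by the previous subsection. Hurwitz's theorem gives $c_1^*\ne0$. This completes the proof of Proposition 2.

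### Gaussian and $\delta$-function wells

By Poisson summation and Jacobi's triple product, the sum $\sum_n\exp[-\vartheta(z-n-\frac12)^2]$ is an increasing function of $\cos2\pi(z-\frac12)$. The Gaussian potential of [1] is therefore simple for every width and depth. So is its weak limit (1.2). Both have $\hat u_1\ne0$.

For (1.2) at threshold, $\phi_*\propto\cosh(z/\sqrt\nu)$ on $[-\frac12,\frac12]$. Multiplying the equation for $\phi$ by $\phi_*$ and integrating gives

$$\nu^{-1}(\alpha-\alpha_0)\,\phi(\tfrac12)\phi_*(\tfrac12)=2\langle\phi^3\phi_*\rangle .$$

Since $\phi$ is asymptotically proportional to $\phi_*$,

$$k^2\sim\frac{\alpha-\alpha_0}{2\nu}\,\phi_*(\tfrac12)^2\langle\phi_*^{-2}\rangle,$$

which is (1.6). As $\nu\to\infty$ we have $\alpha_0\to1$, and (1.6) follows from (2.2). The theorem is proved.

## 5. Conclusions

The near-degeneracy of the nonlinear Kronig–Penney model does not require weakly coupled wells. For large $k$, the highest state of [1] lies within a relative distance $32/k^2$ of the ground state. In the two small-$k$ limits, every stable state lies within a relative distance $(16/3\pi^2+o(1))k$, and this constant is optimal.

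In these limits no stable state has walls closer than about $\pi^2/(2k^2)$ wells, while every arrangement with slightly larger gaps occurs. For $\delta$-function wells this spacing is asymptotically

$$\frac{\pi^2\sqrt\nu}{(\alpha-\alpha_0)\sinh(1/\sqrt\nu)}.$$

The same law in terms of $k$ holds at threshold for all simple wells, whatever their depth. The same orders of magnitude hold for every nonconstant periodic potential.

Stability here refers to real perturbations. We make no claim about complex perturbations, or about the joint limit in which $\nu$ and $k$ both tend to zero.

## References

[1] S. Theodorakis, E. Leontidis, J. Phys. A **30**, 4835 (1997).

[2] R. Fukuizumi, A. Sacchetti, J. Stat. Phys. **156**, 707 (2014).

[3] G. L. Alfimov, A. I. Avramenko, Physica D **254**, 29 (2013); arXiv:1211.0754.

[4] R. Bastiaansen, A. Doelman, T. J. Kaper, arXiv:2501.16195.

[5] L. Bengel, B. de Rijk, arXiv:2502.02467.

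[6] P. H. Rabinowitz, E. W. Stredulinsky, *Extensions of Moser–Bangert Theory* (Birkhäuser, 2011).

[7] G. Hwang, T. R. Akylas, J. Yang, Physica D **240**, 1055 (2011); T. R. Akylas, G. Hwang, J. Yang, arXiv:1109.0647.

[8] C. J. Lustri, P. G. Kevrekidis, D. E. Pelinovsky, arXiv:2604.01979.

[9] I. Baldomá, E. Fontich, M. Guardia, T. M. Seara, J. Differential Equations **253**, 3304 (2012); arXiv:1201.5152.

[10] M. Cicalese, N. P. Melillo, F. Solombrino, arXiv:2612.42977.

[11] L. Lassoued, P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[12] D. Sauzin, Ann. Sci. École Norm. Sup. **34**, 159 (2001); P. Lochak, J.-P. Marco, D. Sauzin, Mem. Amer. Math. Soc. **163**, no. 775 (2003).

[13] L. Ahlfors, L. Bers, Ann. of Math. **72**, 385 (1960); O. Lehto, K. I. Virtanen, *Quasiconformal Mappings in the Plane* (Springer, 1973).

[14] B. Gidas, J. Spruck, Comm. Partial Differential Equations **6**, 883 (1981).

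[15] S. Ushiki, C. R. Acad. Sci. Paris Sér. A **291**, 447 (1980).
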